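\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\HH}{\mathcal{H}(M,\mu)}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Failure of limit shadowing properties]{On the failure of limit shadowing properties for conservative homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho and Kwietniak asked whether a homeomorphism with the shadowing and specification properties must have the two-sided limit shadowing property. We answer this in the negative. On any closed manifold of dimension at least three, a generic volume-preserving homeomorphism is a counterexample, and there is a dense set of counterexamples which lack even the one-sided limit shadowing property. We also prove that, in every dimension at least two, a generic volume-preserving homeomorphism does not have the s-limit shadowing property.
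\end{abstract}

\maketitle

\section{Introduction}

The limit shadowing property of \cite{ENP} asks that a pseudo orbit whose errors die out be asymptotic to a true orbit. For chain transitive maps it implies the usual shadowing property \cite[Theorem 7.3]{KKO}. Kawaguchi \cite{K1} localized this implication to any compact invariant set on which the map is chain recurrent, and deduced that limit shadowing forces shadowing on the non-wandering set. Shadowing alone does not imply limit shadowing \cite{GOP}. This paper concerns what happens when shadowing is accompanied by strong mixing.

We start with the definitions. Let $f$ be a homeomorphism of a compact metric space $(X,d)$. A sequence $(x_i)_{i\ge0}$ with $d(f(x_i),x_{i+1})\le\delta$ for all $i$ is a {\em $\delta$-pseudo orbit}. A finite sequence $(x_i)_{i=0}^k$, $k\ge1$, with this property is a {\em $\delta$-chain}, and a {\em $\delta$-cycle} if $x_0=x_k$. The map is {\em chain transitive} (resp.\ {\em chain recurrent}) if, for all $\delta>0$, any two points are joined by a $\delta$-chain (resp.\ any point lies on a $\delta$-cycle). When $d(f(x_i),x_{i+1})\to0$, we speak of a {\em limit pseudo orbit}. A point $z$ {\em $\epsilon$-shadows} $(x_i)$ if $d(f^i(z),x_i)\le\epsilon$ for all $i$, and {\em limit shadows} it if $d(f^i(z),x_i)\to0$. The map $f$ has
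\begin{itemize}
\item the {\em shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed;
\item the {\em limit shadowing property} if all limit pseudo orbits are limit shadowed;
\item the {\em s-limit shadowing property} if it has the shadowing property and, for each $\epsilon>0$, there is $\delta>0$ such that any $\delta$-pseudo orbit which is also a limit pseudo orbit is $\epsilon$-shadowed and limit shadowed by one and the same point;
\item the {\em two-sided limit shadowing property} if, whenever $d(f(x_i),x_{i+1})\to0$ as $|i|\to\infty$, some $z$ satisfies $d(f^i(z),x_i)\to0$ as $|i|\to\infty$;
\item the {\em specification property} if for each $\epsilon>0$ there is $m$ such that any finitely many orbit segments, placed on time intervals at least $m$ apart, are $\epsilon$-shadowed by a single orbit.
\end{itemize}

Carvalho and Kwietniak proved that two-sided limit shadowing implies shadowing and specification, and they asked whether the converse holds (see the question closing \cite[Section 3]{CK}). It does for expansive homeomorphisms \cite{C}. To our knowledge the general case has remained open. We show that the converse fails on every closed manifold of dimension at least three, and that the failure is typical.

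Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge2$, and $\mu$ is its normalized volume. The $\mu$-preserving, or {\em conservative}, homeomorphisms form a separable, completely metrizable space $\HH$, whose topology is given by $D(f,g)=\max_xd(f(x),g(x))$. A property is {\em generic} if it holds on a residual set. Guih\'eneuf and Lefeuvre \cite{GL} proved that shadowing and specification are generic in $\HH$.

Our first result shows that these two properties do not even imply one-sided limit shadowing.

\begin{thm}\label{A}
Let $n\ge3$. The homeomorphisms which have the shadowing and specification properties but not the limit shadowing property are dense in $\HH$.
\end{thm}

For the two-sided property, density can be improved to genericity. Let $W^s(a)$ (resp.\ $W^u(a)$) be the set of $z$ such that $d(f^i(z),f^i(a))\to0$ as $i\to+\infty$ (resp.\ $i\to-\infty$).

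\begin{thm}\label{B}
Let $n\ge3$. For generic $f\in\HH$ and every $k\ge1$, a residual set of pairs $(a,b)$ in $\Fix(f^k)\times\Fix(f^k)$ satisfies
\[
W^u(a)\cap W^s(f^j(b))=\emptyset\quad\text{for all }j\in\mathbb{Z}.
\]
\end{thm}

A generic $f\in\HH$ has periodic points \cite{DF}, so such pairs exist. The backward orbit of $a$ followed by the forward orbit of $b$ has a single jump, and no orbit is asymptotic to it in both directions. Together with \cite{GL}, this gives the following.

\begin{cor}
Let $n\ge3$. A generic $f\in\HH$ has the shadowing and specification properties but not the two-sided limit shadowing property.
\end{cor}

The last result concerns a question of Mazur and Oprocha \cite{MO}, recalled in \cite{BCOT}: is s-limit shadowing generic in the spaces where shadowing is generic? The answer is positive for continuous circle maps, with or without preservation of Lebesgue measure \cite{BCOT}. It is negative for the space of all homeomorphisms of a closed manifold \cite{K2}. The proof of the latter fact uses proper initial chain components, which a conservative homeomorphism never has. We settle the conservative case.

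\begin{thm}\label{C}
Let $n\ge2$. A generic $f\in\HH$ does not have the s-limit shadowing property.
\end{thm}

\begin{rem}
Since $j$ is arbitrary, Theorem \ref{B} also excludes the two-sided limit shadowing property with a gap of \cite{CK}. Theorem \ref{C} excludes the L-shadowing property of \cite{ACCV}, which implies s-limit shadowing. We do not decide whether one-sided limit shadowing is generic in $\HH$, nor whether Theorem \ref{A} and Corollary 1.1 hold on surfaces.
\end{rem}

Our starting point is the idea of \cite{K1} that limit shadowing should be tested on the chains lying in a proper compact subset. Such chains can carry an obstruction even when the whole system is mixing. For Theorem \ref{A}, we keep fixed all the orbits which converge to a badly behaved set, create shadowing by means of other orbits, and apply \cite[Lemma 2.1]{K1}. For Theorems \ref{B} and \ref{C}, we study the chains which avoid a small ball. A conservative homeomorphism has no proper trapping region, but after a perturbation it has regions from which a fine chain can escape only by visiting that ball.

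Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 2, 3 and 4, respectively. Section 5 contains an elementary counterexample on a Cantor space.

\section{Proof of Theorem \ref{A}}

We first collect the perturbation tools used in the whole paper. A finite Borel measure on a compact manifold is {\em good} if it has no atoms, is positive on non-empty open sets, and vanishes on the boundary. The following facts are known.

\begin{itemize}
\item[(F1)] Two good measures of equal mass on a compact connected topological manifold are carried to each other by a homeomorphism fixing the boundary pointwise (\cite{OU}, \cite[Appendix 2]{AP}).
\item[(F2)] Let $x_1,\dots,x_k$ be distinct points of $M$, and likewise $y_1,\dots,y_k$. Then some $\theta\in\HH$ satisfies $\theta(x_i)=y_i$ for all $i$. If $d(x_i,y_i)<\delta$ for all $i$, we may require $D(\theta,\id)<\delta$. If all the points lie in a connected open set, we may instead require $\theta$ to have compact support in that set (\cite[Chapter 2]{AP}, \cite[Section 2]{GL}).
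\item[(F3)] The complement of a closed set of dimension at most $n-2$ in a connected open subset of $M$ is connected and dense in that subset \cite[Chapter IV]{HW}.
\item[(F4)] If a homeomorphism has the shadowing property and all its positive powers are transitive, then it has the specification property \cite[Theorem 3.8]{KKO}.
\end{itemize}

Every $f\in\HH$ is chain recurrent by Poincar\'e recurrence, hence chain transitive because $M$ is connected. The same applies to its powers. So, by (F4), shadowing implies specification in $\HH$. Also, applying (F2) to a cycle, we see that the maps with a periodic point are dense in $\HH$.

A {\em box} is an embedding $\beta\colon[-1,1]^n\to M$ which extends to an embedding of a neighborhood of the cube and pulls $\mu$ back to a multiple of Lebesgue measure. Let $r$ be the reflection of $\mathbb{R}^n$ in the last coordinate. The next lemma is a form of the local modification lemma of \cite{DF,GL}.

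\begin{lem}\label{box}
Let $(\beta_k)$ and $(\beta'_k)$ be two finite families of boxes in a connected open set $U$. Suppose that the images within each family are disjoint, and that $\beta_k$ and $\beta'_k$ have equal volume. Then there is $\theta\in\HH$, with compact support in $U$, such that $\theta\beta_k\in\{\beta'_k,\beta'_kr\}$ for every $k$.
\end{lem}

\begin{proof}
Removing disjoint boxes does not disconnect $U$. We can therefore apply the topological disc theorem, a consequence of the annulus theorem \cite{Ki,Q}, to one box at a time. This gives a homeomorphism $\theta_0$ with all the required properties except that $(\theta_0)_*\mu=\mu$ is known only on the target boxes. Take a compact connected $n$-dimensional submanifold of $U$ whose interior contains the boxes and the support of $\theta_0$. Remove the interiors of the target boxes, and correct the measure on the remaining manifold by (F1).
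\end{proof}

\begin{lem}\label{model}
Let $a$ be a periodic point of $f\in\HH$ with least period $p$. Let $C\subset\mathbb{R}^n$ be a finite union of disjoint $r$-invariant cubes with sides parallel to the axes. Let $G\colon C\to\mathbb{R}^n$ be injective and agree on each cube with a volume-preserving homeomorphism of $\mathbb{R}^n$. Then, for every sufficiently small open ball $U$ about $a$, there are $g\in\HH$ and an embedding $\phi$ of a neighborhood of $C\cup G(C)\cup\{0\}$ into $U$ such that
\begin{itemize}
\item[(1)] $\phi(0)=a$, and $gf^{-1}$ is supported in $U$,
\item[(2)] the sets $U,g\phi(C),\dots,g^{p-1}\phi(C)$ are disjoint,
\item[(3)] on each cube, $g^p\phi$ equals $\phi G$ or $\phi Gr$.
\end{itemize}
\end{lem}

\begin{proof}
Take $U$ with $U,f(U),\dots,f^{p-1}(U)$ disjoint. Let $\phi$ be a volume-preserving chart at $a$ composed with a homothety, so small that its image and $f^p\phi(C)$ lie in $U$. Apply Lemma \ref{box} to the boxes given by $f^p\phi$ and $\phi G$ on the cubes, and put $g=\theta f$.
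\end{proof}

Put $\lambda=2^{n-1}$. When $C=[-1,1]^n$ and $G=\operatorname{diag}(\lambda,1/2,\dots,1/2)^p$, we say that $a$ has been made a {\em saddle}. A saddle has non-zero fixed point index for $g^p$. Hence every homeomorphism close to $g$ has a point close to $a$ which is fixed by its $p$-th power.

Following \cite{K1}, we say that $f$ has the shadowing (resp.\ limit shadowing) property {\em around} a set $S$ if the corresponding definition holds for the pseudo orbits contained in $S$. The shadowing point may lie anywhere. The next lemma is proved there by concatenating non-shadowable chains inside nested chain components of $S$.

\begin{lem}[{\cite[Lemma 2.1]{K1}}]\label{kaw}
Let $S$ be a compact invariant set such that $f|_S$ is chain recurrent. Then limit shadowing around $S$ implies shadowing around $S$.
\end{lem}

We now show that shadowing can be created without producing new orbits that converge to a given set. The second step of the proof is a relative version of the construction in \cite{GL}.

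\begin{lem}\label{rel}
Let $f_0\in\HH$, let $N\subset M$ be compact, and suppose that $Y=\bigcap_{i\ge0}f_0^{-i}(N)$ has dimension at most $n-2$. Then there is $f\in\HH$, arbitrarily close to $f_0$, such that
\begin{itemize}
\item[(1)] $f=f_0$ on $Y$,
\item[(2)] if the forward $f$-orbit of $z$ stays in $N$ and accumulates at a point of $Y$, then $z\in Y$,
\item[(3)] $f$ has the shadowing property.
\end{itemize}
\end{lem}

\begin{proof}
The compact set $Y'=f_0^{-1}(Y)$ contains $Y$ and has dimension at most $n-2$. Let $\mathcal{G}$ be the set of $f\in\HH$ which agree with $f_0$ on some neighborhood of $Y'$, and let $\mathcal{X}$ be its closure. Then $\mathcal{X}$ is a Baire space containing $f_0$, and all its elements satisfy (1). We prove that (2) and (3) are generic in $\mathcal{X}$.

\medskip
{\em Step 1.} For an open set $U\supset Y$, let $\mathcal{A}_U$ be the set of $f\in\mathcal{X}$ such that, for some $\eta>0$, every $\eta$-chain of $f$ which lies in $N$ and ends in $Y$ is contained in $U$. This set is open in $\mathcal{X}$.

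We have $f_0\in\mathcal{A}_U$. Otherwise there would be arbitrarily fine chains in $N$ from $N\setminus U$ to $Y$. Prolonging them by orbits in $Y$ and passing to a limit, we would get a point outside $U$ whose forward $f_0$-orbit stays in $N$, which is absurd.

Next, let $f\in\mathcal{G}$. Shrinking $U$, we may assume that $f^{-1}=f_0^{-1}$ on the closed $\eta$-neighborhood of $U$, where $\eta$ is small enough to work for $f_0$ and $U$. Let $(z_i)_{i=0}^k$ be an $\eta$-chain of $f$ in $N$ with $z_k\in Y$. If $z_{i+1}\in U$, then $f(z_i)=f_0(z_i)$. By downward induction on $i$, the sequence $(z_i,\dots,z_k)$ is an $\eta$-chain of $f_0$, and so $z_i\in U$. Thus $\mathcal{G}\subset\mathcal{A}_U$, and $\mathcal{A}_U$ is dense.

If $f\in\mathcal{A}_U$ for all $U$ in a countable neighborhood base of $Y$, then $f$ satisfies (2), because a point $z$ as in (2) is joined to $Y$ by arbitrarily fine chains in $N$.

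\medskip
{\em Step 2.} Fix $\epsilon>0$ and $f\in\mathcal{G}$. It suffices to find, arbitrarily close to $f$, a non-empty open subset of $\mathcal{X}$ in which every map has all its sufficiently fine pseudo orbits $\epsilon$-shadowed.

Take any $0<\epsilon'<\epsilon$. Triangulate $M$ so that all $n$-simplices $\Delta_i$ and their images under $f$ have diameter less than $\epsilon'$. By (F3), $U_i=\Int\Delta_i\setminus Y'$ is connected and dense in $\Delta_i$. Note that $\mathcal{G}$ is stable under composition, on either side, with conservative homeomorphisms whose support misses $Y'$.

Write $i\to j$ if $f(\Delta_i)\cap\Delta_j\ne\emptyset$. We may assume that $i\to j$ implies $f(U_i)\cap U_j\ne\emptyset$. Indeed, take a tiny open ball $B$ about a point of $f(\Delta_i)\cap\Delta_j$, and use (F2) in $B\setminus Y'$ to move a point of $f(U_i)$ into $U_j$. If $B$ is small enough, this creates no new arrow and preserves the open intersections already obtained. We repeat this finitely many times.

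Choose a box $\beta_i$ in each $U_i$, and let $B_i=\beta_i([-\frac12,\frac12]\times[-1,1]^{n-1})$. The {\em ends} of such a rectangular set are the two faces on which the first coordinate is extremal. A continuum {\em crosses} the set if it is contained in it and meets both ends. For each arrow $i\to j$, choose
\begin{itemize}
\item $S_{ij}=\beta_i(J\times[-1,1]^{n-1})$, with $J$ a closed interval in $(-\frac12,\frac12)$,
\item $L_{ij}=\beta_j([-\frac34,\frac34]\times Q)$, with $Q$ a closed cube in $(-1,1)^{n-1}$,
\item a box $E_{ij}$ in $U_i\cap f^{-1}(U_j)$.
\end{itemize}
We give all of them the same small volume, and take the $S_{ij}$ pairwise disjoint and the $L_{ij}$ pairwise disjoint. Lemma \ref{box}, applied in each $U_i$, gives $\theta_1,\theta_2\in\HH$ supported in $\bigcup U_i$ with $\theta_1(S_{ij})=E_{ij}$ and $\theta_2(f(E_{ij}))=L_{ij}$, both respecting the ends. Then $g=\theta_2f\theta_1$ belongs to $\mathcal{G}$. Since $\theta_1$ and $\theta_2$ preserve each simplex, $D(g,f)<2\epsilon'$.

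Every homeomorphism $h$ close enough to $g$ has two properties. First, $h(\Delta_i)\cap\Delta_j=\emptyset$ unless $i\to j$. Second, if $i\to j$, then $h(S_{ij})$ lies in the image of $\beta_j$, and the first coordinate is less than $-\frac12$ on the image of one end and greater than $\frac12$ on the image of the other.

Recall that if a continuous real function on a continuum takes the values $c<c'$, then it maps some subcontinuum onto $[c,c']$. Applying this twice, we see that if a continuum crosses $B_i$ and $i\to j$, then its image under $h$ contains a continuum crossing $B_j$. By compactness, for every path $i_0\to i_1\to\cdots$ there is $z$ with $h^k(z)\in B_{i_k}$ for all $k\ge0$. By the first property, the simplices visited by a sufficiently fine pseudo orbit of $h$ form such a path. The corresponding $z$ then $\epsilon$-shadows it.
\end{proof}

It remains to find a suitable $f_0$. We use a homoclinic tangency with no horseshoe nearby, a configuration which goes back to \cite{GS}.

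\begin{proof}[Proof of Theorem \ref{A}]
Write points of $\mathbb{R}^n$ as $(x,y,z)\in\mathbb{R}\times\mathbb{R}\times\mathbb{R}^{n-2}$. Let $C=C_0\cup C_1$, where $C_0=[-1,1]^n$ and $C_1=(0,2,0)+[-\frac18,\frac18]^n$, and define
\begin{align*}
G(x,y,z)&=(4^{1-n}x,\,4y,\,4z)&&\text{on }C_0,\\
G(x,2+y,z)&=(\tfrac12+y,\,-x-y^2,\,z)&&\text{on }C_1.
\end{align*}
Both formulas preserve volume, and the two images are disjoint. As $n\ge3$, the reflection $r$ affects only $z$ and plays no role below. The origin and the homoclinic orbit
\[
\cdots\mapsto(0,\tfrac12,0)\mapsto(0,2,0)\mapsto(\tfrac12,0,0)\mapsto\cdots
\]
form a compact invariant set $S_0\subset\Int C$, on which $G$ is chain transitive.

A forward orbit which stays in $C$ visits $C_1$ at most once. Indeed, after a first visit its first coordinate is positive forever. A second visit would then make the second coordinate negative. From that moment the orbit could not return to $C_1$, so this coordinate would be multiplied by $4$ at each step, and the orbit would leave $C$.

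Hence every such orbit eventually stays in $C_0$, and so lands on the $x$-axis. The set of points whose forward orbit stays in $C$ is therefore a countable union of compact sets, each of which embeds in a segment. By the sum theorem \cite{HW}, its dimension is at most $1\le n-2$.

By Lemma \ref{model}, a dense set of $f_0\in\HH$ contains this model as a return map. For such $f_0$, put
\[
N=\bigcup_{j=0}^{p-1}f_0^j\phi(C),\qquad S=\bigcup_{j=0}^{p-1}f_0^j\phi(S_0).
\]
The set $Y$ of Lemma \ref{rel} has dimension at most $n-2$, and $S\subset Y\cap\Int N$. The map $f_0$ does not have the shadowing property around $S$. Indeed, $S$ contains arbitrarily fine periodic pseudo orbits through $\phi(0,2,0)$, and an orbit closely shadowing one of them would stay in $N$ and visit $\phi(C_1)$ infinitely often. By Lemma \ref{kaw}, some limit pseudo orbit $\xi$ of $f_0$ in $S$ is not limit shadowed under $f_0$.

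Let $f$ be given by Lemma \ref{rel}. It has the shadowing property, hence the specification property. By (1), $\xi$ is a limit pseudo orbit of $f$. Suppose that $w$ limit shadows $\xi$ under $f$. For large $m$, the forward orbit of $f^m(w)$ stays in $N$ and accumulates on $S$, so $f^m(w)\in Y$ by (2). Since $f_0(Y)\subset Y$ and $f=f_0$ on $Y$, the point $f_0^{-m}(f^m(w))$ limit shadows $\xi$ under $f_0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{B}}

We first build a trapping region for a non-conservative perturbation, by pushing towards a skeleton in the manner of \cite{Sh,PP}. We then restore an invariant volume at the cost of a small leak. The periodic orbit that carries most of the volume plays the role of the permutation of cubes in \cite{La}. Lemmas \ref{gp}--\ref{leak} hold for all $n\ge2$, and they will be used again in Section 4.

Let $T$ be a subdivision of a smooth triangulation of $M$, and let $T'$ be its barycentric subdivision. Denote by $P$ the vertex set of $T$, by $Z$ its $(n-2)$-skeleton, and by $\Gamma$ its dual graph. Thus $\Gamma$ is the subcomplex of $T'$ spanned by the barycenters of the $n$-simplices and the $(n-1)$-simplices of $T$. The term {\em vertex of $\Gamma$} always refers to these barycenters, even after $\Gamma$ is subdivided.

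Each $n$-simplex of $T'$ is the join of an edge of $\Gamma$ and a simplex in $Z$. Writing its points as $(1-t)y+tz$, with $y\in\Gamma$ and $z\in Z$, defines a continuous function $t\colon M\to[0,1]$ and a retraction $\tau\colon M\setminus Z\to\Gamma$, whose value is $y$. Replacing $t$ by $t^m$ defines a homeomorphism $\kappa_m$. It fixes $\Gamma\cup Z$ pointwise, preserves each simplex, and satisfies $\tau\kappa_m=\tau$. For $0<s<1$ and a closed set $V\subset\Gamma$, put
\[
A_s(V)=\{x\colon t(x)\le s,\ \tau(x)\in V\},\qquad A_s=A_s(\Gamma).
\]

Given $s$ and a subdivision of $\Gamma$, the {\em inner cells} are the sets $A_s(e)$, with $e$ an edge of the subdivision. The {\em outer cells} are the intersections of $\{t\ge s\}$ with the closed stars in $T'$ of the points of $P$. An inner cell is the product of an arc with a cone over an $(n-2)$-sphere, and an outer cell is a radial shrinking of a star. So all cells are closed $n$-balls. They cover $M$, have disjoint interiors and $\mu$-null boundaries, and their diameters are at most twice the mesh of $T$.

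For a homeomorphism $h$ and cells $R,R'$, write $R\to R'$ if $h(\Int R)\cap\Int R'\ne\emptyset$. As the interiors of the cells have dense union, we have
\begin{equation}\label{arrow}
\text{if $x\in R$, then $R\to R'$ for some cell $R'$ containing $h(x)$.}
\end{equation}
The analogous statement holds for $h^{-1}$. Finally, $d_*$ denotes the Wasserstein distance between probability measures, and $\mu_P$ is the uniform probability measure on $P$.

\begin{lem}\label{gp}
Every homeomorphism $g$ of $M$ can be approximated by homeomorphisms $g'$ with $g'(\Gamma)\cap Z=\emptyset$.
\end{lem}

\begin{proof}
For $n\le3$, approximate $g$ by a PL homeomorphism \cite{Mo} and use general position. Let $n\ge4$, and put $Z'=g^{-1}(Z)$. We must move $\Gamma$ off $Z'$ by a small homeomorphism. Subdivide $\Gamma$ finely, and move the endpoints of the resulting edges off $Z'$ by a small PL homeomorphism. Now cover $\Gamma\cap Z'$ by small disjoint PL $n$-balls $B$, each meeting $\Gamma$ in a properly embedded arc whose endpoints are not in $Z'$. By (F3), these endpoints are joined by a properly embedded PL arc in $B\setminus Z'$. Since the codimension is at least three, Zeeman's unknotting theorem \cite{Z} gives a homeomorphism of $B$, fixing $\partial B$, which carries the first arc to the second.
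\end{proof}

\begin{lem}\label{prep}
Let $f\in\HH$ and $\sigma>0$. There are a triangulation $T$ of mesh less than $\sigma$ and a homeomorphism $g$, not necessarily conservative, such that $D(g,f)<\sigma$ and
\begin{itemize}
\item[(1)] $P$ is a periodic orbit of $g$, and $d_*(\mu_P,\mu)<\sigma$,
\item[(2)] some periodic orbit $P'\subset\Gamma$ of $g$ contains all vertices of $\Gamma$,
\item[(3)] $g(\Gamma)\cap Z=\emptyset$.
\end{itemize}
If $n\ge3$ and $a,b\in\Fix(f^k)$ are given, we can also obtain $a',b'\in\Fix(g^k)$, $\sigma$-close to $a,b$, such that the orbit of $a'$ lies in $\Gamma$ and avoids its vertices, and the orbit of $b'$ lies in $Z$ and in the open stars in $T'$ of points of $P$.
\end{lem}

\begin{proof}
Take $\sigma'$ much smaller than $\sigma$, and a triangulation $T_0$ of mesh less than $\sigma'$. Ergodic maps are dense in $\HH$ \cite{OU}, so $f$ has arbitrarily long $\sigma'/2$-chains whose empirical measures tend to $\mu$. By chain transitivity and compactness, they can be closed up by chains of bounded length through all vertices of $T_0$. Moving repeated points slightly, we get a $\sigma'$-cycle of distinct points which contains these vertices and whose empirical measure is $\sigma$-close to $\mu$. Stellar subdivisions at its other points produce a triangulation $T$ whose vertex set $P$ is exactly this cycle.

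Next, take a $\sigma'$-cycle through all vertices of $\Gamma$. Keep one occurrence of each vertex, and move the other points to distinct nearby points of $\Gamma$. This is possible because $\Gamma$ meets each $n$-simplex in an infinite set. If $a,b$ are given, move the points of their orbits in the same way to new points of $\Gamma$ and $Z$ of the required kind. Here we use that $Z$ has no isolated points when $n\ge3$.

We now have disjoint cycles of distinct points, whose errors tend to $0$ with $\sigma'$. By (F2), they are periodic orbits of some $g_1$ with $D(g_1,f)<\sigma/2$. Let $Q$ be their union. Each of these orbits lies in $\Gamma$ or in $Z$, so no point of $Q$ belongs to $g_1(\Gamma)\cap Z$. Surround the points of $Q$ by small disjoint closed balls, each missing $g_1(\Gamma)$ or $Z$. By Lemma \ref{gp}, choose $g_2$ satisfying (3), so close to $g_1$ that each ball still misses $g_2(\Gamma)$ or $Z$, and that $g_2(q)$ is interior to the ball about $g_1(q)$ for all $q\in Q$. Moving $g_2(q)$ back to $g_1(q)$ inside these balls preserves (3) and gives $g$.
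\end{proof}

\begin{lem}\label{conj}
For every $\rho>0$ there is $\gamma>0$ with the following property. If $\nu\ll\mu$ is a good probability measure with $d_*(\nu,\mu)<\gamma$, then $\varphi_*\nu=\mu$ for some homeomorphism $\varphi$ with $D(\varphi,\id)<\rho$.
\end{lem}

\begin{proof}
Fix a smooth triangulation of mesh less than $\rho/3$. For each pair of $n$-simplices $\Delta,\Delta'$ with a common facet, choose a smooth closed ball $B\subset\Int(\Delta\cup\Delta')$ meeting both interiors. Take these balls disjoint. Let $m_B$ be the difference of the normalized restrictions of $\mu$ to $B\cap\Delta$ and $B\cap\Delta'$.

The adjacency graph of the simplices is connected. So there are coefficients $c_B$, depending linearly on the numbers $\nu(\Delta)-\mu(\Delta)$, such that $\nu_1=\mu+\sum c_Bm_B$ satisfies $\nu_1(\Delta)=\nu(\Delta)$ for all $\Delta$. If $\gamma$ is small, then the $c_B$ are small and $\nu_1$ has positive density. Now apply (F1) in each simplex to carry $\nu$ to $\nu_1$, and then in each ball to carry $\nu_1$ to $\mu$.
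\end{proof}

The next lemma is the main step.

\begin{lem}\label{leak}
Let $\rho>0$, and let $O\subset M$ be an open ball. The following holds for all sufficiently small $\sigma>0$. Let $T$ have mesh less than $\sigma$, and consider the cells given by some $s$ and some subdivision of $\Gamma$. Let $h$ be a homeomorphism which satisfies {\rm(1)} and {\rm(2)} of Lemma \ref{prep}, and also
\begin{itemize}
\item[(4)] $h(A_s)\subset\Int A_s$,
\item[(5)] every inner cell contains a vertex of $\Gamma$, or has an arrow to a cell which does.
\end{itemize}
Then there are homeomorphisms $\chi,\psi,\varphi$ such that $\chi$ is supported in $O$, $\psi$ preserves each cell, $D(\varphi,\id)<\rho$, and $\hat h=\psi h\chi$ satisfies
\[
\hat f=\varphi\hat h\varphi^{-1}\in\HH.
\]
Moreover, given finitely many closed paths $R_0\to\cdots\to R_k=R_0$ for $h$, we can arrange that for each of them some $x\in\Fix(\hat h^k)$ satisfies $\hat h^i(x)\in\Int R_i$ for $0\le i\le k$.
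\end{lem}

\begin{proof}
Let $3\sigma$ be smaller than the radius of $O$ and than the number $\gamma$ of Lemma \ref{conj}. Both $P$ and $P'$ have a point within $\sigma$ of the center of $O$, and any cell containing such a point lies in $O$. By \eqref{arrow} and (5), every cell has a path to a cell contained in $O$.

Conversely, every cell is the end of a path of positive length from a cell contained in $O$. For outer cells, follow the orbit $P$. An inner cell contains a point $x$ with $t(x)=s$, and $h^{-1}(x)\notin A_s$ by (4). So it receives an arrow from an outer cell.

For each arrow $R\to R'$, mark a point of $\Int R\cap h^{-1}(\Int R')$. By (F2), there is $\chi$ supported in $O$ which fixes $P$ and the marked points and has the following property: whenever $R,R'\subset O$ and $R'\to R''$, it sends some point of $\Int R$ into $\Int R'\cap h^{-1}(\Int R'')$. The map $h'=h\chi$ has all the arrows of $h$ and all these arrows $R\to R''$. Hence its directed graph is strongly connected.

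Consider non-negative weights $w$ on the arrows of $h'$, with total weight one, such that
\begin{equation}\label{bal}
\sum_{R'}w(R,R')=\sum_{R'}w(R',R)\quad\text{for every cell }R.
\end{equation}
The frequencies of the arrows along $P$ give such a weight $w_0$. Since each arrow lies on a closed path, there is also a strictly positive one, $w_1$. Put $w=(1-c)w_0+cw_1$ with $c>0$ small.

The open sets $\Int R\cap h'^{-1}(\Int R')$ are disjoint, and their union is dense. Let $\nu$ give mass $w(R,R')$ to each non-empty one, distributed proportionally to $\mu$. Then $\nu$ and $h'_*\nu$ restrict to good measures on each cell, of equal mass by \eqref{bal}. By (F1), some $\psi$ preserving each cell satisfies $(\psi h')_*\nu=\nu$. Furthermore,
\[
d_*(\nu,\mu_P)\le2\sigma+c\operatorname{diam}M,
\]
so $d_*(\nu,\mu)<\gamma$ for small $c$. Lemma \ref{conj} now provides $\varphi$.

Finally, $\psi h'$ has the same arrows as $h'$. For each given closed path, choose points $x_i\in\Int R_i$, indexed modulo $k$, with $\psi h'(x_i)\in\Int R_{i+1}$. Take all these points distinct. Applying (F2) in each set $\varphi(\Int R)$, we get a $\nu$-preserving homeomorphism which preserves the cells and sends $\psi h'(x_i)$ to $x_{i+1}$. We absorb it into $\psi$.
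\end{proof}

\begin{rem}\label{use}
For fixed $f$, the map $\hat f$ is as close to $f$ as we wish once $\rho$, $\sigma$, $\operatorname{diam}O$ and $D(h,f)$ are small. Also, if $E$ is a union of cells, $x\notin O$ and $h(x)\in\Int E$, then $\hat h(x)\in\Int E$.
\end{rem}

For an open set $O$, call a triple $(f,a,b)$ {\em $O$-separated} if, for some $\eta>0$, every $\eta$-chain of $f$ from $a$ to $b$ has a point in $O$. This is an open condition on the triple.

\begin{lem}\label{sep}
Let $n\ge3$, $f\in\HH$ and $a,b\in\Fix(f^k)$. Let $O$ be a non-empty open set and $W$ an open neighborhood of $(a,b)$. Then every neighborhood of $f$ contains a non-empty open set of maps $f'$ for which some pair $(a',b')\in W\cap\Fix(f'^k)^2$ makes $(f',a',b')$ $O$-separated.
\end{lem}

\begin{proof}
Take a small open ball $O'$ and a small $\rho$ such that the $\rho$-neighborhood of $O'$ lies in $O$. Then take $\sigma$ small, and apply Lemma \ref{prep} with $a,b$. By (3), $g(A_s)\cap Z=\emptyset$ for small $s$. So $h=\kappa_mg$ satisfies (4) for large $m$, and $D(h,f)<2\sigma$. It retains all the periodic orbits provided by Lemma \ref{prep}. We do not subdivide $\Gamma$, so (5) is trivial.

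The two additional orbits give a closed path of inner cells starting near $a$, and a closed path of outer cells starting near $b$, both of length $k$. Lemma \ref{leak}, applied with $O'$, yields $\hat h$ with
\[
\hat h(A_s\setminus O')\subset\Int A_s,
\]
and points $\hat a\in A_s$, $\hat b\notin A_s$ of $\Fix(\hat h^k)$ near $a,b$. Since $A_s\setminus O'$ is compact, a sufficiently fine chain which starts at $\hat a$ and avoids $O'$ never leaves $A_s$. Hence $(\hat f,\varphi(\hat a),\varphi(\hat b))$ is $O$-separated.

The two periodic orbits are distinct, and an arbitrarily small perturbation makes both of them saddles. They then persist under further perturbation. As separation is an open condition, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $O$ and $W$ range over countable bases of non-empty open sets of $M$ and $M^2$. Let $\mathcal{E}(k,O,W)$ be the interior of the set of $f$ such that $(f,a,b)$ is $O$-separated for some $(a,b)\in W\cap\Fix(f^k)^2$. A generic $f$ lies on the boundary of none of these countably many open sets. Fix such an $f$.

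If $W$ meets $\Fix(f^k)^2$, then $f$ is in the closure of $\mathcal{E}(k,O,W)$ by Lemma \ref{sep}, and hence in $\mathcal{E}(k,O,W)$. So, for each $O$, the pairs making $(f,a,b)$ $O$-separated form an open dense subset of $\Fix(f^k)^2$. Consequently a residual set of pairs has this property for all $O$ at once.

Let $(a,b)$ be such a pair, and suppose that $z\in W^u(a)\cap W^s(f^j(b))$. The closure of the full orbit of $z$ is a countable compact set, so it misses some $O$. But it contains $\eta$-chains from $a$ to $b$ for every $\eta>0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}

Orbits leave a saddle on one of two sides. We shall produce a periodic point from which a $\delta$-chain leaves on the lower side, although no orbit backward asymptotic to that point does so.

Let $f_0\in\HH$ have a saddle, with $\phi$ and $p$ as in Lemma \ref{model}. At the point $f_0^j\phi(x_1,x')$, where $0\le j<p$, put $u=c\lambda^jx_1$ and $v=c\,2^{-j}|x'|$. For a large constant $c$, the set $\Omega=\{|u|<6\lambda,\ v<3\}$ is a union of $p$ small open cylinders, on which
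\[
u\circ f_0=\lambda u,\qquad v\circ f_0=v/2.
\]
Define compact subsets of $\Omega$ by $N=\{|u|\le4\lambda,\ v\le1\}$ and
\begin{align*}
K&=\{|u|\le1,\ v\le1\},&K^+&=\{|u|\le2,\ v\le2\},\\
L&=\{-4\lambda\le u\le-1,\ v\le1\},&L^+&=\{-5\lambda\le u\le-\tfrac34,\ v\le2\}.
\end{align*}
Fix $\epsilon>0$ such that the closed $\epsilon$-neighborhoods of $K$ and $L$ lie in $K^+$ and $L^+$. Fix $\alpha>0$ such that, if $x\in N$ and $d(x,y)\le\alpha$, then $y\in\Omega$ and each of $u,v$ differs by less than $1/10$ at $x$ and $y$. Let
\[
\mathcal{V}=\{f\in\HH\colon D(f,f_0)<\alpha/2\}.
\]

\begin{lem}\label{side}
For every $\delta>0$, an open dense set of $f\in\mathcal{V}$ admits a compact set $E$ and a periodic point $a$ such that
\begin{itemize}
\item[(a)] $f(E\cap K^+)\subset\Int E$ and $E\cap L^+=\emptyset$,
\item[(b)] the orbit of $a$ lies in $\Int E\cap\Int K$,
\item[(c)] there are $x_0=a$, $x_1,\dots,x_{l-1}\in K$ and $x_l\in L$ with $d(f^{-1}(x_{i+1}),x_i)<\delta$ for $0\le i<l$.
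\end{itemize}
\end{lem}

\begin{proof}
Once $a$ is made a saddle, these properties persist under small perturbations. So it suffices to obtain them arbitrarily close to a given $f\in\mathcal{V}$.

Choose a small open ball $O$ disjoint from $\Omega$, and then small $\rho,\sigma$ with $\rho+2\sigma<\alpha/2$. Take $T$ and $g$ from Lemma \ref{prep}, and consider the continuous graph map
\[
F=\tau\circ g\colon\Gamma\to\Gamma.
\]
It is $2\sigma$-close to $f$, hence $\alpha$-close to $f_0$, and it agrees with $g$ on $P'$. Let $\Gamma_0$ be the union of the edges of $\Gamma$ contained in $N$. For $x\in\Gamma_0$ with $|u(x)|\le3$, the choice of $\alpha$ gives
\begin{equation}\label{est}
|u(F(x))-\lambda u(x)|<\tfrac1{10},\qquad v(F(x))<\tfrac35,\qquad F(x)\in\Int_\Gamma\Gamma_0.
\end{equation}

\medskip
{\em Step 1: an invariant subgraph.} Say that $x\in\Gamma_0$ {\em falls} if, for some $l\ge0$, we have $u(F^l(x))<-1$ and $|u(F^i(x))|\le1$ for all $i<l$. By \eqref{est} and $\lambda\ge2$, points with $u\le-\frac12$ fall, and points with $u\ge\frac12$ do not. In particular, the iterates of a falling point before time $l$ have $u<\frac12$, so the falling points form an open subset of $\Gamma_0$. A point $x$ with $|u(x)|\le1$ falls if and only if $F(x)$ does.

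Let $V$ be the union of those components of the set of non-falling points which meet $\{u\ge1\}$. Each of them contains a whole edge of $\Gamma$. Hence there are finitely many, and $V$ is compact. Also, for each edge $e$ of $\Gamma$, every component of $V\cap e$ contains an endpoint of $e$. Put $V_0=V\cap\{u\le3\}$. We claim that
\[
F(V_0)\subset V.
\]
If $x\in V_0$ and $u(x)\ge1$, this follows from \eqref{est}. If $u(x)<1$, join $x$ to $\{u=1\}$ by a path in $V\cap\{|u|\le1\}$. Its image consists of non-falling points and meets $\{u\ge1\}$, so it lies in $V$.

Let $B$ be the frontier of $V$ in $\Gamma_0$, a finite set. Take the axis $\{v=0,\ |u|\le2\}$ of one cylinder, move it slightly off $Z$, and apply $\tau$. This gives a path in $\Gamma_0$ from $\{u>1\}$ to $\{u<-1\}$, so $B\ne\emptyset$.

By local connectedness, $B$ is the set of points of $V$ which are limits of falling points. Hence $|u|\le\frac12$ on $B$, and $F(B)\subset B$. The orbit $P'$ visits $O$, so $B\cap P'=\emptyset$. Thus each $b\in B$ is interior to an edge of $\Gamma$, and $V$ occupies exactly one side of $b$. Subdivide $\Gamma$ at $B$. Then $V$ is a union of edges of the subdivision, each containing a vertex of $\Gamma$. By \eqref{est},
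\[
F(V_0)\subset\Int_\Gamma V\cup B.
\]

\medskip
{\em Step 2: a trapping region.} Let $\theta$ be a homeomorphism of $\Gamma$ which slides each $b\in B$ slightly into the adjacent edge of $V$. We take it supported in small intervals about $B$ which miss $P'$. Then $\theta(V)\subset V$ and $\theta F(V_0)\subset\Int_\Gamma V$. Extend $\theta$ to $M$ by
\[
(1-t)y+tz\mapsto(1-t)\theta(y)+tz.
\]
By compactness, for small $s$ we have $g(A_s)\cap Z=\emptyset$ and $\tau\theta g(A_s(V_0))\subset\Int_\Gamma V$. So, for large $m$, the map $h=\kappa_m\theta g$ satisfies
\begin{equation}\label{trap}
h(A_s)\subset\Int A_s,\qquad h(A_s(V_0))\subset\Int A_s(V).
\end{equation}
It is $2\sigma$-close to $f$, and it retains the orbits $P$ and $P'$.

Let us check (5) of Lemma \ref{leak}. An inner cell with no vertex of $\Gamma$ contains a point of $B\subset V_0$. By \eqref{arrow} and \eqref{trap}, it has an arrow to a cell of $A_s(V)$, and every such cell contains a vertex of $\Gamma$.

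The finite set $B$ contains a periodic orbit $b_0,\dots,b_k=b_0$ of $F$. Let $e_i$ be the edge of $V$ ending at $b_i$, and put $R_i=A_s(e_i)$. We have $t(h(b_i))<s$, and $\tau h(b_i)=\theta(b_{i+1})$ is interior to $e_{i+1}$. So $h(b_i)\in\Int R_{i+1}$, which gives $R_i\to R_{i+1}$.

\medskip
{\em Step 3: the conservative map.} Apply Lemma \ref{leak} to $h$ and this closed path. Let $a$ be the image under $\varphi$ of the resulting periodic point, and put $E=\varphi(A_s(V))$. We verify (a)--(c) for $\hat f$.

If $x\in A_s(V)$, then $\varphi(x)$ is $\alpha$-close to $\tau(x)\in V$. Hence $u>-\frac35$ on $E$, so $E\cap L^+=\emptyset$. For the same reason, $\varphi(x)\in K^+$ implies $x\in A_s(V_0)$. Since $A_s(V)\subset\Omega$ misses $O$, (a) follows from \eqref{trap} and Remark \ref{use}.

The point $\hat f^i(a)$ lies in $\varphi(\Int R_i)\subset\Int E$. It is $\alpha$-close to $b_i$, where $|u|\le\frac12$ and $v<\frac35$. This proves (b).

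Finally, take a falling point $x$ very close to $b_0$, with $l$ as in the definition. Put $x_0=a$ and $x_i=F^i(x)$ for $1\le i\le l$. These points lie in $K$, except that $x_l\in L$. If $O$, $\rho$ and $\sigma$ were chosen small enough, then $F$ is as close to $f$, $\hat f^{-1}$ to $f^{-1}$, and $a$ to $x$, as we wish. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f$ be as in Lemma \ref{side}. The sequence
\[
(x_l,\dots,x_1,a,f^{-1}(a),f^{-2}(a),\dots)
\]
is both a $\delta$-pseudo orbit and a limit pseudo orbit of $f^{-1}$. Suppose that $z$ both $\epsilon$-shadows and limit shadows it. Then $z\in L^+$, and $f^{-i}(z)\in K^+$ for all $i\ge1$. By (b), $f^{-i}(z)\in E$ for large $i$. Applying (a) repeatedly, we get $z\in E\cap L^+$, which is impossible.

The number $\epsilon$ does not depend on $\delta$. Taking $\delta=1,\frac12,\frac13,\dots$, we see that the maps $f$ whose inverse has the s-limit shadowing property form a meager subset of $\mathcal{V}$. Maps with a saddle are dense and $\HH$ is separable, so countably many such sets $\mathcal{V}$ cover an open dense set. Hence those $f$ form a meager subset of $\HH$. Since inversion is a homeomorphism of $\HH$, the theorem follows.
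\end{proof}

\section{Example: a zero-dimensional counterpart of Theorem \ref{A}}

The following example answers the question of \cite{CK} without any perturbation theory. It is an inverse limit of subshifts of finite type, a class whose relation to shadowing was established in \cite{GM}.

\begin{ex}
For $k\ge1$ and $c\in\{0,1\}$, let $w_k^c=c*^kc$, a word over $\{0,1,*\}$. Let $X$ be the set of
\[
(a,r^1,r^2,\dots)\in\{0,1,*\}^{\mathbb{Z}}\times(\{0,1\}^{\mathbb{Z}})^{\mathbb{N}}
\]
obeying the following rule for all $k$ and $i$. If $w_k^c$ occurs in $a$ starting at position $i$, then $r^k_{i+1}=c$. If neither $w_k^0$ nor $w_k^1$ does, then $r^k_{i+1}=r^k_i$. Thus $r^k$ remembers which of the two words appeared last. Let $f$ shift all the sequences simultaneously.

{\em Shadowing.} Every $a$ admits a compatible $r^k$ for each $k$. So the image $X_m$ of $X$ under the projection to $(a,r^1,\dots,r^m)$ is the subshift of finite type defined by the first $m$ rules. A fine pseudo orbit in $X$ projects to a fine pseudo orbit in $X_m$, where it is closely shadowed. For large $m$, any lift of the shadowing point closely shadows the original pseudo orbit.

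{\em Specification.} Let $(a,r)$ and $(\tilde a,\tilde r)$ be points of $X_m$, and put $c_k=\tilde r^k_0$. For any $l>m$, form the sequence
\[
a_{(-\infty,m+1]}\;*^l\;w_1^{c_1}w_2^{c_2}\cdots w_m^{c_m}\;*^{m+1}\;\tilde a_{[0,\infty)}.
\]
Keep $r^1,\dots,r^m$ on $(-\infty,0]$, and continue them by the rule. For $k\le m$, neither $w_k^0$ nor $w_k^1$ starts after the displayed $w_k^{c_k}$ and before the copy of $\tilde a_{[0,\infty)}$. So the continuation agrees with $\tilde r$ along that copy. As $l$ is arbitrary, $X_m$ is topologically mixing. Hence so is $f$, and $X$ is a Cantor space. By (F4), $f$ has the specification property.

{\em Failure of limit shadowing.} Let
\[
a=\cdots***\,w_1^0w_2^0w_3^0\cdots.
\]
Each $w_k^0$ occurs exactly once, say at position $t_k$, and no $w_k^1$ occurs. Define $\xi_m\in X$ by replacing all the letters of $w_1^0\cdots w_m^0$ in $a$ by stars, and taking $r^k\equiv1$ for $k\le m$ and $r^k\equiv0$ for $k>m$. Let $m(i)\to\infty$ so slowly that $i-t_{m(i)+1}\to\infty$, and put $x_i=f^i(\xi_{m(i)})$.

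In the ambient product space, $(x_i)_{i\ge0}$ is asymptotic to the orbit of $(a,1^{\mathbb{Z}},1^{\mathbb{Z}},\dots)$. So it is a limit pseudo orbit of $f$. If a point of $X$ limit shadowed it, its first sequence would eventually agree with $a$, and each of its sequences $r^k$ would eventually equal $1$. But for large $k$, the rule then forces $r^k_i=0$ for all $i>t_k$. Hence $f$ does not have the limit shadowing property.
\end{ex}

\end{document}
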